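\documentclass{article}

\usepackage{stmaryrd}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\setenumerate{label=(\arabic*)}

\newcommand{\sw}{\bigcurlyvee}
\newcommand{\wt}{\widetilde}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcs}{\mathcal{S}}
\newcommand{\sfe}{\mathsf{E}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\cprod}{\mathop{{\prod}^{c}}}
\newcommand{\free}{\mathop{\ast}}
\newcommand{\sprod}{\mathop{\circledast}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
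\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The weak homotopy type and homotopy groups of an arbitrary shrinking wedge of CW-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $X$ be the shrinking wedge of a sequence $\{X_j\}$ of connected CW-complexes. Brazas defined a homomorphism
\[\Theta:\pi_n(X)\to\prod_{j\in\bbn}\bigoplus_{\pi_1(X)/\pi_1(X_j)}\pi_n(X_j)\]
and showed that it is injective when the universal covers $\tX_j$ are $(n-1)$-connected. For every $n\geq 2$, and with no hypothesis on the $X_j$, we complete $\Theta$ to an isomorphism of $\pi_1(X)$-modules. The main step is to show that the loop space of $X$ is modelled by the degreewise free $\sigma$-product of the simplicial loop groups of the $X_j$. It follows that (1) $\Theta$ always splits over its image, (2) $\Theta$ is injective as soon as the $\tX_j$ are $\lceil n/2\rceil$-connected, and this bound is sharp, and (3) the torsion in every higher homotopy group of the shrinking wedge of copies of $\mathbb{RP}^m$ can be read off from the homotopy groups of spheres.
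\end{abstract}

\tableofcontents

\section{Introduction}

Given based spaces $X_1,X_2,X_3,\dots$, the points of $\prod_jX_j$ having at most one coordinate away from the basepoint form the \textit{shrinking wedge} $X=\sw_{j\in\bbn}X_j$. Suppose that the $X_j$ are connected CW-complexes. Then $\pi_1(X)$ is a group of infinite words, the free $\sigma$-product of the groups $\pi_1(X_j)$ \cite{MM,Eda}. The higher homotopy groups involve infinite sums, Whitehead products, and the action of infinite words all at once. Barratt and Milnor \cite{BM} showed that the first two of these already produce unexpected singular homology in a shrinking wedge of spheres.

Eda and Kawamura \cite{EK} proved that $\pi_n(X)\cong\prod_j\pi_n(X_j)$ when $n\geq 2$ and the summands are $(n-1)$-connected. In general, this product is a direct summand of $\pi_n(X)$ \cite{Kaw}. Building on \cite{Br21}, Brazas \cite{Br22} brought the fundamental group into the picture by constructing a homomorphism
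\[\Theta:\pi_n(X)\to\prod_{j\in\bbn}\bigoplus_{\pi_1(X)/\pi_1(X_j)}\pi_n(X_j).\]
He described its image by a compactness condition, proved that it is injective if every universal cover $\tX_j$ is $(n-1)$-connected, and asked whether it always splits over its image \cite[Theorems 1.1 and 6.3, Problem 6.4]{Br22}. His theorem determines the first non-zero higher homotopy group of $X$. Subsequent work on the later groups has concerned simply connected summands: a subgroup generated by infinite sums of Whitehead products is computed in \cite{Br24}, and the \v{C}ech homotopy groups of a shrinking wedge of spheres are computed in \cite{Br25}. Here we treat all dimensions and all sequences of connected CW-complexes.

To state the result, we first recall what ordinary homotopy theory provides. Put
\[X_{\geq k}=\sw_{j\geq k}X_j,\quad X_{>k}=X_{\geq k+1},\quad H_k=\pi_1(X_k),\quad G_k=\pi_1(X_{\geq k}),\quad G=G_1.\]
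A tilde will denote the universal cover of a CW-approximation. Since $X_{\geq j}$ is the two-fold wedge $X_j\vee X_{>j}$, we have
\begin{equation}\label{wedgeeq}
\tX_{\geq j}\simeq\bigvee_{i\in I_j}Y_i,\qquad I_j=G_j/H_j\sqcup G_j/G_{j+1},
\end{equation}
where $Y_i=\tX_j$ for $i\in G_j/H_j$ and $Y_i=\tX_{>j}$ for $i\in G_j/G_{j+1}$. Define the \textit{$j$-th cross term} to be the $G_j$-module
\[C_{n,j}=\ker\Big(\pi_n(X_{\geq j})\to\bigoplus_{i\in I_j}\pi_n(Y_i)\Big).\]
By a formula of Porter \cite{Porter} (see Lemma \ref{porterlemma}), $C_{n,j}\cong\pi_n(F_j)$, where
\begin{equation}\label{fibreeq}
F_j=\bigvee_{\substack{J\subseteq I_j\\ 2\leq|J|<\infty}}\ \bigvee_{|J|-1}\Sigma\bigwedge_{i\in J}\Omega Y_i .
\end{equation}
Here the inner wedge has $|J|-1$ identical summands, and loop spaces are replaced by CW-models.

Using \eqref{wedgeeq} for $j=1,\dots,l$, one splits $\pi_n(X)$ into copies of $\pi_n(X_j)$ and $C_{n,j}$ for $j\leq l$ and a remainder made of copies of $\pi_n(X_{>l})$. The difficulty lies in letting $l\to\infty$. The spaces $X_{>l}$ do not become more highly connected, and the remainder of a given class may be spread over an ever larger number of cosets of $G_{l+1}$. Our main theorem identifies the limit. The symbol $\cprod$ indicates the subgroup of a product consisting of those families such that, for each $k$, the non-zero coordinates with $j\geq k$ lie over only finitely many cosets of $G_k$. This is a form of Brazas's compactness condition, and it makes sense for spaces as well as groups (Section \ref{sectioncprod}).

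\begin{theorem}\label{mainthm}
Let $X=\sw_{j\in\bbn}X_j$ be any shrinking wedge of connected CW-complexes and let $n\geq 2$. Then $\Theta$ is the first component of a canonical isomorphism of $\pi_1(X)$-modules
\[(\Theta,\Xi):\pi_n(X)\xrightarrow{\ \cong\ }\Big(\cprod_{j\in\bbn}\bigoplus_{G/H_j}\pi_n(X_j)\Big)\oplus\Big(\cprod_{j\in\bbn}\bigoplus_{G/G_j}C_{n,j}\Big).\]
In particular, $\Theta$ splits equivariantly over its image, and it is injective if and only if $C_{n,j}=0$ for all $j$. These isomorphisms are induced by a weak homotopy equivalence
\begin{equation}\label{loopeq}
\Omega\tX\simeq\cprod_{(j,gH_j)}\Omega\tX_j\ \times\cprod_{(j,gG_j)}\Omega F_j .
\end{equation}
\end{theorem}

The map $\Xi$ depends on the given order of the summands but on no other choice. The description is recursive, since $F_j$ involves the shrinking wedge $X_{>j}$. However, $\pi_n(F_j)$ only depends on the Postnikov $(n-2)$-type of $\Omega\tX_{>j}$, so the recursion ends after finitely many steps in each dimension (Remark \ref{recursionremark}). Thus \eqref{loopeq} plays the role of a Hilton--Milnor theorem for shrinking wedges.

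We deduce Theorem \ref{mainthm} from a non-recursive algebraic model of $X$, which extends the infinite-word description of $\pi_1(X)$ to the whole weak homotopy type.

\begin{theorem}\label{modelthm}
For each $j$, let $\Lambda_j$ be any simplicial group with classifying space $B\Lambda_j\simeq X_j$, and let $\Gamma=\sprod_{j\in\bbn}\Lambda_j$ be their degreewise free $\sigma$-product. Then $\sw_{j\in\bbn}X_j$ is weakly homotopy equivalent to $B\Gamma$. In particular, $\pi_n(X)\cong\pi_{n-1}(\Gamma)$ for all $n\geq 1$.
\end{theorem}

Taking the $\Lambda_j$ to be discrete recovers the theorem of \cite{Br22} that shrinking wedges preserve asphericity. To prove Theorem \ref{modelthm}, we show that both sides give a universal solution, in the homotopy category, of the equations $W_k\simeq X_k\vee W_{k+1}$. The idea of characterizing a self-similar space in this way, as a terminal coalgebra, goes back to Freyd and was developed by Leinster \cite{Lei}. The only deformation we construct by hand is an infinite concatenation of homotopies, a device also used in \cite{Br21,Br24}.

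The first application doubles the range in which $\Theta$ was known to be injective. For non-simply connected summands, it also locates the first failure exactly.

\begin{theorem}\label{rangethm}
Let $m\geq 2$ and suppose that each $\tX_j$ is $(m-1)$-connected.
\begin{enumerate}
\item $\Theta$ is injective for $2\leq n\leq 2m-2$.
\item $C_{2m-1,j}\cong\bigoplus\pi_m(Y_i)\otimes\pi_m(Y_{i'})$, summed over the two-element subsets $\{i,i'\}$ of $I_j$.
\item Suppose that no $X_j$ is simply connected and that some $\pi_m(X_j)$ is non-zero. Then the least $n$ for which $\Theta$ is not injective is $2m$ if $\prod_j\pi_m(X_j)$ is a divisible torsion group, and is $2m-1$ otherwise.
\end{enumerate}
\end{theorem}

Since (1) applies to $\pi_m(X_{>j})$, statement (2) gives a closed formula for $\pi_{2m-1}(X)$. For finite simply connected summands, it reduces to the formula conjectured in \cite{Br24}. We also use (2) to show that $\pi_{2m-1}(X)$ need not be detected by the finite subwedges of $X$ (Corollary \ref{shapecor}), so shape theory cannot give a general description of $\pi_n(X)$.

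When the universal covers are wedges of spheres, we can say more in every dimension. We write $\mathfrak{c}=2^{\aleph_0}$ and $\tors$ for the torsion subgroup.

\begin{theorem}\label{spherethm}
Let $m,n\geq 2$. Suppose that each $X_j$ is countable and not simply connected, that each $\tX_j$ is homotopy equivalent to a possibly empty wedge of $m$-spheres, and that some $X_j$ is not aspherical. Then
\[\pi_n(X)\cong L\oplus\bigoplus_{w\geq 1}\bigoplus_{\mathfrak{c}}\tors\pi_n(S^{w(m-1)+1}),\]
where $L$ is torsion-free of rank $\mathfrak{c}$ if $m-1$ divides $n-1$, and $L=0$ otherwise. Moreover, $\Theta$ is injective on $\pi_n(X)$ if and only if $\pi_n(S^{w(m-1)+1})=0$ for all $w\geq 2$.
\end{theorem}

We do not obtain a simpler description of $L$ than the one contained in Theorem \ref{mainthm}.

\begin{example}
Let $X=\sw_{j\in\bbn}\mathbb{RP}^m$, for which $\pi_m(X)$ is found in \cite{Br22}. Here $\Theta$ is injective for $n\leq 2m-2$ but not for $n=2m-1$ or $n=2m$. Hence the sufficient condition that all $\tX_j$ be $\lceil n/2\rceil$-connected cannot be lowered for any $n\geq 3$. If $m\geq 6$, then $\Theta$ is injective again for $n=2m+3$, because the fourth stable stem vanishes. For $m=3$ we obtain, for instance,
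\[\pi_6\Big(\sw_{j\in\bbn}\mathbb{RP}^3\Big)\cong\bigoplus_{\mathfrak{c}}\big(\pi_6(S^3)\oplus\pi_6(S^5)\big)\cong\bigoplus_{\mathfrak{c}}(\bbz/12\oplus\bbz/2).\]
Theorem \ref{spherethm} applies equally to lens spaces and, with $m=2$, to countable non-simply connected $2$-complexes that are not all aspherical.
\end{example}

\section{Preliminaries and Notation}

Spaces, maps, and homotopies are based, and the basepoint of a CW-complex is a $0$-cell. We keep the notation of the introduction and put $X_{\leq l}=\bigvee_{j\leq l}X_j$. Let $r_j:X\to X_j$ and $R_l:X\to X_{\leq l}$ be the retractions. Since $X_k$ and $X_{\geq k}$ are retracts of $X$, we regard $H_k$ and $G_k$ as subgroups of $G$.

\subsection{The homotopy category and simplicial groups}

Let $\mch$ be the category obtained from path-connected based spaces by inverting the weak homotopy equivalences. If $W$ is a CW-complex, then $\mch(W,A)$ is the set of homotopy classes of maps $W\to A$.

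If $A$ is well-pointed, then $A\vee-$ preserves weak equivalences between arbitrary spaces. To see this, replace $A$ by the based homotopy equivalent space obtained by attaching a whisker, and apply the gluing theorem for open covers \cite[Corollary 4K.2]{Hat}. Consequently $A\vee A'$ is a coproduct in $\mch$ for every $A'$. This applies to $X_{\geq k}=X_k\vee X_{>k}$. In particular, $G_k=H_k\ast G_{k+1}$.

Free and based homotopy classes of maps from a CW-complex to a simply connected space agree. Deck transformations therefore define an action of $\pi_1(A)$ on the object $\wt{A}$ of $\mch$, which induces the usual action on $\pi_n(\wt{A})=\pi_n(A)$ for $n\geq 2$.

For a simplicial group $\Gamma$, let $B\Gamma$ be the realization of its degreewise nerve, and let $\Gamma^{\circ}=\ker(\Gamma\to\pi_0\Gamma)$ be the identity component. A vertex of $\Gamma$ is regarded as an element of every degree by means of degeneracies. We use the following classical facts \cite{Kan}, \cite[II.3]{Qui}, \cite[Chapter V]{GJ}.
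\begin{enumerate}[(S1)]
\item Simplicial groups form a model category in which every object is fibrant. The weak equivalences are those of the underlying simplicial sets, and the trivial fibrations are the surjective weak equivalences.
\item $B$ induces an equivalence from the homotopy category of simplicial groups to $\mch$, and $|\Gamma|\simeq\Omega B\Gamma$. The universal cover of $B\Gamma$ is equivalent to $B\Gamma^{\circ}$, with deck transformations corresponding to conjugation by vertices.
\item For any family of simplicial groups, $\bigvee_iB\Lambda_i\to B(\free_i\Lambda_i)$ is a weak equivalence. Hence free products preserve weak equivalences and represent coproducts in the homotopy category.
\item (Milnor) If $K$ is a based simplicial set and $\Fr(K)$ is the degreewise free group on $K$ with the basepoint set equal to $1$, then $B\Fr(K)\simeq\Sigma|K|$.
\end{enumerate}
No cofibrancy is needed in (S3). For discrete groups it says that a wedge of aspherical complexes is aspherical, and the general case follows because realization preserves degreewise weak equivalences of bisimplicial sets.

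\subsection{Free $\sigma$-products}

Let $\{\Lambda_j\}$ be a sequence of groups. A \textit{word} in $\{\Lambda_j\}_{j\geq k}$ is a function from a countable linear order to $\bigsqcup_{j\geq k}\Lambda_j$ such that the preimage of each $\Lambda_j$ is finite. Deleting the letters with $j>l$ from a word $w$ gives an element $\rho_l(w)\in\Lambda_k\ast\dots\ast\Lambda_l$. Identify two words if they have the same image under every $\rho_l$. The classes form a group under concatenation, the \textit{free $\sigma$-product} $\Gamma_k=\sprod_{j\geq k}\Lambda_j$ \cite{Eda}. This construction is functorial, so it applies degreewise to simplicial groups.

\begin{lemma}\label{splitlemma}
The natural homomorphism $\Lambda_k\ast\Gamma_{k+1}\to\Gamma_k$ is an isomorphism.
\end{lemma}

\begin{proof}
It is onto because a word has only finitely many letters from $\Lambda_k$. A non-empty alternating product of non-trivial elements of $\Lambda_k$ and $\Gamma_{k+1}$ is sent by $\rho_l$, for large $l$, to an alternating product of non-trivial elements of $\Lambda_k$ and $\Lambda_{k+1}\ast\dots\ast\Lambda_l$. It is therefore non-trivial in $\Gamma_k$.
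\end{proof}

The only earlier theorem about shrinking wedges that our proofs require is the following one, quoted in the form of \cite[Theorem 2.2]{Br22}.

\begin{theorem}[Morgan--Morrison \cite{MM}]\label{mmthm}
The retractions $R_l$ induce an injection $G\to\varprojlim_l\pi_1(X_{\leq l})$.
\end{theorem}

\subsection{Compactly supported products}\label{sectioncprod}

Fix subgroups $K_j\leq G_j$. We will only need $K_j=H_j$ and $K_j=G_j$. For a $K_j$-module $M_j$, the notation $\bigoplus_{G/K_j}M_j$ stands for the induced module
\[\Ind_{K_j}^GM_j=\bbz G\otimes_{\bbz K_j}M_j=\bigoplus_{gK_j}g\otimes M_j.\]

\begin{definition}\label{admdef}
A set $\mcs$ of pairs $(j,gK_j)$ is \textit{admissible} if it contains only finitely many pairs for each $j$ and if, for each $k$, the set $\{gG_k\mid (j,gK_j)\in\mcs,\ j\geq k\}$ is finite. We let $\cprod_j\bigoplus_{G/K_j}M_j$ be the $G$-submodule of $\prod_j\Ind_{K_j}^GM_j$ consisting of the elements with admissible support.

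For based Kan complexes $Z_j$, we let $\cprod_{(j,gK_j)}Z_j$ be the directed union, over all admissible $\mcs$, of the simplicial sets $\prod_{(j,gK_j)\in\mcs}Z_j$. For spaces, we apply this to their singular complexes.
\end{definition}

Homotopy groups commute with products and directed unions of Kan complexes. Hence $\cprod$ commutes with homotopy groups and preserves weak equivalences.

\begin{remark}
The cosets $gG_k$ form a basis for the whisker topology on $G$. The associated ultrametric is complete: if $g_{k+1}=g_kh_k$ with $h_k\in G_k$, then the infinite concatenation $g_1h_1h_2\cdots$ lies in every $g_kG_k$. So a subset of $G$ has compact closure exactly when it meets finitely many cosets of each $G_k$. It follows that a set $\mcs$ with finitely many pairs for each $j$ is admissible exactly when one, or equivalently every, set of representatives of its cosets has compact closure. This is the condition in \cite[Theorem 6.3]{Br22}.
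\end{remark}

\section{Replacing $X$ with a simplicial group}

A \textit{coalgebra} for a functor $\sfe:\mcc\to\mcc$ is a morphism $c:W\to\sfe W$. A morphism of coalgebras $(W,c)\to(W',c')$ is a morphism $f:W\to W'$ with $c'f=\sfe(f)c$. We are interested in the following case.

\begin{definition}
Let $\{A_k\}_{k\in\bbn}$ be a sequence of objects in a category with finite coproducts. An \textit{$\{A_k\}$-system} is a sequence of morphisms $c_k:W_k\to A_k\sqcup W_{k+1}$. Equivalently, it is a coalgebra for the functor on sequences given by $(\sfe W)_k=A_k\sqcup W_{k+1}$. A system is \textit{terminal} if it receives exactly one morphism from every system.
\end{definition}

\subsection{The universal property of a shrinking wedge}

\begin{theorem}\label{topterminal}
The identifications $X_{\geq k}=X_k\vee X_{\geq k+1}$ form a terminal $\{X_k\}$-system in $\mch$.
\end{theorem}

\begin{proof}
Up to isomorphism, any system consists of CW-complexes $W_k$ and the homotopy classes of maps $c_k:W_k\to X_k\vee W_{k+1}$. For a sequence $f$ of maps $f_k:W_k\to X_{\geq k}$, define another such sequence by
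\[(\kappa f)_k=(id\vee f_{k+1})\circ c_k.\]
We must show that, up to homotopy, there is exactly one $f$ with $f\simeq\kappa f$.

Write $f\equiv_qf'$ if $r_jf_k=r_jf_k'$ whenever $k\leq j<k+q$. Any two sequences satisfy $f\equiv_0f'$. The map $r_k(\kappa f)_k$ does not depend on $f$, and for $j>k$ the map $r_j(\kappa f)_k$ depends only on $r_jf_{k+1}$. Therefore
\[f\equiv_qf'\quad\Longrightarrow\quad\kappa f\equiv_{q+1}\kappa f'.\]
It follows that $r_j(\kappa^qf)_k$ is independent of both $f$ and $q$ once $q>j-k$. These eventual values are the coordinates of a map $u_k:W_k\to\prod_{j\geq k}X_j$. Any two of its coordinates agree with those of some $(\kappa^qf)_k$, so $u_k$ takes values in $X_{\geq k}$. We have $u\equiv_q\kappa^qf$ for all $f$ and $q$. Hence $\kappa u\equiv_{q+1}u$ for all $q$, that is, $\kappa u=u$. This proves existence.

Now let $h$ be a sequence of homotopies from $f$ to $\kappa f$. Applying $\kappa^q$ at each time gives a sequence of homotopies $\kappa^qh$ from $\kappa^qf$ to $\kappa^{q+1}f$. Define $W_k\times[0,1]\to X_{\geq k}$ by running $(\kappa^qh)_k$ during $[1-2^{-q},1-2^{-q-1}]$ for each $q\geq 0$ and using $u_k$ at time $1$. When $q>j-k$, the $j$-th coordinate of $(\kappa^qh)_k$ is the stationary homotopy at $r_ju_k$. Each coordinate of our function is thus a finite concatenation of homotopies. Since $X_{\geq k}$ is a subspace of the product, the function is continuous. Hence $f\simeq u$.
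\end{proof}

\begin{remark}
The proof works for arbitrary well-pointed, path-connected spaces $X_j$. By uniqueness of terminal objects, replacing such spaces by CW-approximations does not change the weak homotopy type of their shrinking wedge. Theorems \ref{mainthm} and \ref{modelthm} therefore extend to this generality.
\end{remark}

\subsection{The universal property of a free $\sigma$-product}

\begin{proposition}\label{algterminal}
In the category of groups, and in the category of simplicial groups, the identifications $\Gamma_k=\Lambda_k\ast\Gamma_{k+1}$ form a terminal $\{\Lambda_k\}$-system.
\end{proposition}

\begin{proof}
Let $c_k:W_k\to\Lambda_k\ast W_{k+1}$ be a system. Define $c_{k,l}:W_k\to\Lambda_k\ast\dots\ast\Lambda_l$ by downward induction on $k$, taking $c_{l+1,l}$ to be trivial and $c_{k,l}=(id\ast c_{k+1,l})c_k$. Since the $\rho_l$ are jointly injective, a sequence of homomorphisms $u_k:W_k\to\Gamma_k$ is a morphism of systems if and only if $\rho_lu_k=c_{k,l}$ for all $k\leq l$. This gives uniqueness.

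For existence, let $w\in W_k$ and spell $c_k(w)$ as a finite word with letters from $\Lambda_k$ and $W_{k+1}$. Replace each letter $w'\in W_{k+1}$ by a spelling of $c_{k+1}(w')$, and continue indefinitely. The letters from a given $\Lambda_j$ are introduced at a single step, are finite in number, and never change afterwards. The orders at the finite stages are compatible, so all of these letters together form a word $u_k(w)$ with $\rho_lu_k(w)=c_{k,l}(w)$. The function $u_k$ respects products and simplicial operators because every $c_{k,l}$ does.
\end{proof}

We need this property to survive passage to the homotopy category.

\begin{lemma}\label{modellemma}
Let $\mcc$ be a model category in which every object is fibrant, and let $\sfe:\mcc\to\mcc$ preserve weak equivalences and trivial fibrations. If $(Z,\zeta)$ is a terminal coalgebra for $\sfe$, then it is also a terminal coalgebra for the induced functor on the homotopy category of $\mcc$.
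\end{lemma}

\begin{proof}
For a coalgebra $(W,c)$ in $\mcc$, let $u_c:W\to Z$ be the unique morphism of coalgebras.

We first show that if $V$ is cofibrant and $d_0,d_1:V\to\sfe V$ are homotopic, then $u_{d_0}\simeq u_{d_1}$. Factor the fold map of $V$ as a cofibration $(e_0,e_1):V\sqcup V\to C$ followed by a trivial fibration $s:C\to V$. Choose $h:C\to\sfe V$ with $he_i=d_i$. The square
\[\xymatrix@C=7em{
V\sqcup V\ar[r]^-{(\sfe(e_0)d_0,\ \sfe(e_1)d_1)}\ar[d]_-{(e_0,e_1)} & \sfe C\ar[d]^-{\sfe(s)}\\
C\ar[r]_-{h}\ar@{-->}[ur]_-{\gamma} & \sfe V
}\]
commutes and $\sfe(s)$ is a trivial fibration, so a lift $\gamma$ exists. Each $e_i$ is then a morphism of coalgebras $(V,d_i)\to(C,\gamma)$. Thus $u_{\gamma}e_i=u_{d_i}$, and $u_\gamma$ is the required homotopy.

Every coalgebra in the homotopy category is isomorphic to one represented by a morphism $c:W\to\sfe W$ of $\mcc$ with $W$ cofibrant. It maps to $Z$ by $u_c$. Any other morphism to $Z$ is represented by some $f:W\to Z$ with $\zeta f\simeq\sfe(f)c$, and we must show that $f\simeq u_c$.

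Factor $f$ as a cofibration $i:W\to V$ followed by a trivial fibration $p:V\to Z$. Since $V$ is cofibrant and $\sfe(p)$ is a trivial fibration, there is $d_0:V\to\sfe V$ with $\sfe(p)d_0=\zeta p$. This equation says that $p=u_{d_0}$. Moreover,
\[\sfe(p)d_0i=\zeta f\simeq\sfe(p)\sfe(i)c,\]
and so $d_0i\simeq\sfe(i)c$ because $\sfe(p)$ is a weak equivalence. By the homotopy extension property of $i$, there is $d_1\simeq d_0$ with $d_1i=\sfe(i)c$. Now $i$ is a morphism $(W,c)\to(V,d_1)$, whence
\[f=u_{d_0}i\simeq u_{d_1}i=u_c.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{modelthm}]
Give sequences of simplicial groups the termwise model structure. The functor $(\sfe W)_k=\Lambda_k\ast W_{k+1}$ preserves surjections, and it preserves weak equivalences by (S3). By (S1) it preserves trivial fibrations. Proposition \ref{algterminal} and Lemma \ref{modellemma} show that $\{\Gamma_k\}$ is a terminal $\{\Lambda_k\}$-system in the homotopy category of simplicial groups. By (S2) and (S3), $\{B\Gamma_k\}$ is then a terminal $\{X_k\}$-system in $\mch$. So is $\{X_{\geq k}\}$, by Theorem \ref{topterminal}. The two systems are therefore isomorphic, and in particular $B\Gamma_1\cong X$ in $\mch$.
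\end{proof}

From now on we fix the $\Lambda_j$ and identify these two systems. Thus the splitting $\Gamma_k=\Lambda_k\ast\Gamma_{k+1}$ corresponds to $X_{\geq k}=X_k\vee X_{>k}$, and we have $\pi_0\Lambda_k=H_k$, $\pi_0\Gamma_k=G_k$, $B\Lambda_k^{\circ}\simeq\tX_k$, and $B\Gamma_k^{\circ}\simeq\tX_{\geq k}$.

\section{The simplicial groups $\Gamma_k^{\circ}$ and $D_k$}

\subsection{The free factors of $\Gamma_k^{\circ}$}

Consider reduced words in the two-fold free product $G_k=H_k\ast G_{k+1}$. Let $S_k$ be the set of those that do not end in a letter from $H_k$, and let $T_k$ be the set of those that do not end in a letter from $G_{k+1}$. Both sets contain the empty word, and they are transversals for $G_k/H_k$ and $G_k/G_{k+1}$ respectively. We identify $I_k$ with $S_k\sqcup T_k$ and give it a linear order in which $S_k$ precedes $T_k$.

Choose a vertex in each non-identity component of $\Lambda_k$ and of $\Gamma_{k+1}$. Replacing letters by these vertices lifts each reduced word in $G_k$ to a vertex of $\Gamma_k$. We denote the lifts of $s\in S_k$ and $t\in T_k$ again by $s$ and $t$, and we put
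\[A_s=s\Lambda_k^{\circ}s^{-1},\qquad A_t=t\Gamma_{k+1}^{\circ}t^{-1}.\]
The next lemma is a case of the Kurosh subgroup theorem. By (S3), it is the algebraic form of \eqref{wedgeeq}.

\begin{lemma}\label{kuroshlemma}
$\Gamma_k^{\circ}$ is the free product of the simplicial subgroups $A_i$, $i\in I_k$.
\end{lemma}

\begin{proof}
Work in a fixed simplicial degree. The Bass--Serre tree of $\Lambda_k\ast\Gamma_{k+1}$ has one edge for each $g\in\Gamma_k$, joining $g\Lambda_k$ to $g\Gamma_{k+1}$. The group $\Gamma_k^{\circ}$ is the kernel of $\Lambda_k\ast\Gamma_{k+1}\to H_k\ast G_{k+1}$. It acts freely on the edges, and the quotient graph is the Bass--Serre tree of $H_k\ast G_{k+1}$. Our lifts were chosen letter by letter, so they are the edges of a subtree that maps isomorphically onto this quotient. The vertices of the subtree are $s\Lambda_k$ for $s\in S_k$ and $t\Gamma_{k+1}$ for $t\in T_k$, and their stabilizers in $\Gamma_k^{\circ}$ are the $A_i$. A group acting on a tree with trivial edge stabilizers and with a subtree as fundamental domain is the free product of the vertex stabilizers of that subtree \cite[I.4]{Ser}.
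\end{proof}

Let $P=\bigoplus_{i\in I_k}A_i$ be the restricted direct product, and define
\[D_k=\ker(\Gamma_k^{\circ}\to P).\]
For $x\in P$, let $\bar x\in\Gamma_k^{\circ}$ be the product of the coordinates of $x$ in increasing order. The map $x\mapsto\bar x$ is a simplicial section of $\Gamma_k^{\circ}\to P$, though not a homomorphism.

The following is Porter's formula \cite{Porter}. Since our index set is infinite, we include a proof. It uses a free basis of the kind found by Gruenberg \cite{Gru}.

\begin{lemma}\label{porterlemma}
$BD_k$ is homotopy equivalent to the space $F_k$ of \eqref{fibreeq}.
\end{lemma}

\begin{proof}
In a fixed degree, $\free_iA_i$ acts on the tree whose vertices are the elements $g$ and the cosets $gA_i$, with an edge from $g$ to each $gA_i$. The subgroup $D_k$ acts freely. The quotient graph has vertices $x\in P$ and $xA_i\in P/A_i$, and an edge $(x,i)$ joining them. Consider the edges $(x,i)$ for which either $x_i=1$ or $i$ is the largest index in the support of $x$. They join each coset $xA_i$ to its unique representative with trivial $i$-th coordinate, and each $x\neq 1$ to a coset whose representative has smaller support. So they form a maximal tree.

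The remaining edges are the $(x,i)$ with $x=uaw$, where $u\in P_{<i}$, $1\neq a\in A_i$, and $1\neq w\in P_{>i}$. Here $P_{<i}$ and $P_{>i}$ are the restricted products over the indicated indices. The free generator of $D_k$ belonging to such an edge is
\[(\bar ua\bar w)(\bar u\bar wa)^{-1}=\bar u\,a\bar wa^{-1}\bar w^{-1}\,\bar u^{-1}.\]
This expression commutes with simplicial operators and equals $1$ if $a=1$ or $w=1$. Hence
\[D_k\cong\Fr(K),\qquad K=\bigvee_{i\in I_k}(P_{<i})_+\wedge A_i\wedge P_{>i},\]
and $BD_k\simeq\Sigma|K|$ by (S4).

The suspension of a finite product of connected complexes $Z_i$ splits as the wedge of the spaces $\Sigma\bigwedge_{i\in J}Z_i$ over the non-empty sets $J$ of indices \cite[Proposition 4I.1]{Hat}. The same holds for a restricted product, with $J$ finite. Indeed, choose a homotopy section of $\Sigma\prod_JZ_i\to\Sigma\bigwedge_JZ_i$ for each $J$. The resulting map from the wedge is a homology equivalence over each finite set of indices, hence over their union. Apply this to $P_{<i}$ and $P_{>i}$, noting that the disjoint basepoint in $(P_{<i})_+$ accounts for the empty set of indices. Then $\Sigma|K|$ has one summand $\Sigma\bigwedge_{i'\in J}|A_{i'}|$ for each finite $J\subseteq I_k$ and each non-maximal $i\in J$. Since $|A_i|\simeq\Omega Y_i$, this is \eqref{fibreeq}.
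\end{proof}

\subsection{A normal form in $\Gamma_1^{\circ}$}

By the definition of $D_k$, every simplex $x$ of $\Gamma_k^{\circ}$ has a unique expression
\begin{equation}\label{onestep}
x=d\cdot\prod_{s\in S_k}sy_ss^{-1}\cdot\prod_{t\in T_k}tx_tt^{-1},\qquad d\in D_k,\quad y_s\in\Lambda_k^{\circ},\quad x_t\in\Gamma_{k+1}^{\circ},
\end{equation}
where the products are taken in increasing order and almost all factors are trivial. The coordinates $d$, $y_s$, $x_t$ are simplicial functions of $x$. We now expand each $x_t$ in the same way, and repeat.

Let $V_k=T_1\times\dots\times T_{k-1}$, with $V_1=\{\emptyset\}$. The set $V=\bigsqcup_kV_k$ is a rooted tree in which the children of $v\in V_k$ are the sequences $vt$, $t\in T_k$. Multiplying the entries of a sequence identifies $V_k$ with a transversal for $G/G_k$, and $V_k\times S_k$ with a transversal for $G/H_k$. Given a simplex $x$ of $\Gamma_1^{\circ}$, put $x_{\emptyset}=x$ and use \eqref{onestep} to define $d_v$, $y_{v,s}$, and $x_{vt}$ recursively by
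\begin{equation}\label{recursion}
x_v=d_v\cdot\prod_{s\in S_k}sy_{v,s}s^{-1}\cdot\prod_{t\in T_k}tx_{vt}t^{-1}\qquad(v\in V_k).
\end{equation}

\begin{theorem}\label{normalform}
The assignment $N(x)=((y_{v,s}),(d_v))$ is an isomorphism of based simplicial sets
\[N:\Gamma_1^{\circ}\to\cprod_{(k,gH_k)}\Lambda_k^{\circ}\ \times\cprod_{(k,gG_k)}D_k.\]
\end{theorem}

\begin{proof}
All coordinates are simplicial functions of $x$, so we may work in a fixed degree. Call $U\subseteq V$ a \textit{finitely branching subtree} if it contains $\emptyset$, is closed under taking initial segments, and has each $U_k=U\cap V_k$ finite. By Definition \ref{admdef}, a family $((y_{v,s}),(d_v))$ lies in the codomain of $N$ exactly when, for each $v$, almost all $y_{v,s}$ are trivial, and there is a finitely branching subtree $U$ such that all coordinates with $v\notin U$ are trivial. For the family $N(x)$ we may take $U=\{\emptyset\}\cup\{v\mid x_v\neq 1\}$. So $N$ is well defined.

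To prove injectivity, fix $l$. The homomorphism $\rho_l$ kills $\Gamma_{l+1}$, so $\rho_l(x_v)=1$ for $v\in V_{l+1}$. By \eqref{recursion} and downward induction on $k$, the family $N(x)$ determines $\rho_l(x_v)$ for all $v\in V_k$ with $k\leq l$. In particular it determines $\rho_l(x)$. As $l$ is arbitrary, it determines $x$.

To prove surjectivity, take a family $((y_{v,s}),(d_v))$ in the codomain, with finitely branching subtree $U$. Let $W_k$ be the free product of $\Gamma_k$ and the free group on symbols $z_v$, $v\in U_k$. By Lemma \ref{splitlemma}, $\Lambda_k\ast W_{k+1}$ contains $\Gamma_k$. Define $c_k:W_k\to\Lambda_k\ast W_{k+1}$ to be the identity on $\Gamma_k$ and to satisfy
\[c_k(z_v)=d_v\cdot\prod_{s\in S_k}sy_{v,s}s^{-1}\cdot\prod_{t:\,vt\in U}tz_{vt}t^{-1}.\]
These products are finite. Proposition \ref{algterminal} gives a morphism of systems $u_k:W_k\to\Gamma_k$, and by uniqueness it restricts to the identity on $\Gamma_k$. Put $x_v=u_k(z_v)\in\Gamma_k$ for $v\in U_k$, and $x_v=1$ for $v\notin U$. These elements satisfy \eqref{recursion}.

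It remains to check that $x_v\in\Gamma_k^{\circ}$. Let $g_v\in G_k$ be the component of $x_v$. Equation \eqref{recursion} gives $g_v=\prod_ttg_{vt}t^{-1}$. By iteration, $g_v$ lies in the normal closure of $G_{l+1}$ in $G$ for every $l$. So $g_v$ is killed by every $R_l$, and $g_v=1$ by Theorem \ref{mmthm}. The uniqueness of \eqref{onestep} now shows that $N(x_{\emptyset})$ is the given family.
\end{proof}

\section{Main Results}

\subsection{The homomorphisms $\Theta$ and $\Xi$ and a proof of Theorem \ref{mainthm}}

Fix $n\geq 2$. We first define $\Theta$ and $\Xi$ in a way that does not depend on the choices made in the previous section.

Let $\iota:\tX_k\to\tX_{\geq k}$ and $\iota':\tX_{>k}\to\tX_{\geq k}$ be induced by inclusion. By Lemma \ref{kuroshlemma}, (S2), and (S3), the morphisms $s\iota$ for $s\in S_k$ and $t\iota'$ for $t\in T_k$ exhibit $\tX_{\geq k}$ as a coproduct in $\mch$. Let $p:\tX_{\geq k}\to\tX_k$ and $p':\tX_{\geq k}\to\tX_{>k}$ be the projections onto the two untranslated summands. Thus $p$ is characterized by the following conditions for $g\in G_k$: the morphism $pg\iota$ equals $g$ if $g\in H_k$ and is trivial otherwise, and $pg\iota'$ is always trivial. It follows that $p$ commutes with $H_k$ and that the projection onto the summand indexed by $s$ is $ps^{-1}$. The analogous statements hold for $p'$. Hence
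\[\theta(a)=\sum_{gH_k\in G_k/H_k}g\otimes p_{\#}(g^{-1}a),\qquad\theta'(a)=\sum_{gG_{k+1}\in G_k/G_{k+1}}g\otimes p'_{\#}(g^{-1}a)\]
are well-defined $G_k$-linear maps on $\pi_n(X_{\geq k})$. The sums are finite by compactness of $S^n$. The pair $(\theta,\theta')$ has kernel $C_{n,k}$, and it has the $G_k$-linear section given on both summands by $g\otimes a\mapsto g\cdot a$. Therefore
\begin{equation}\label{threeterm}
\pi_n(X_{\geq k})=C_{n,k}\oplus\Ind_{H_k}^{G_k}\pi_n(X_k)\oplus\Ind_{G_{k+1}}^{G_k}\pi_n(X_{>k}).
\end{equation}
Applying this for $k=1,\dots,l$ gives a decomposition of $G$-modules
\begin{equation}\label{finitestage}
\pi_n(X)=\bigoplus_{j\leq l}\Big(\Ind_{H_j}^G\pi_n(X_j)\oplus\Ind_{G_j}^GC_{n,j}\Big)\oplus\Ind_{G_{l+1}}^G\pi_n(X_{>l}).
\end{equation}

\begin{definition}\label{thetadef}
Let $\Theta_j$ and $\Xi_j$ be the projections of $\pi_n(X)$ onto $\Ind_{H_j}^G\pi_n(X_j)$ and $\Ind_{G_j}^GC_{n,j}$ in \eqref{finitestage}. They are independent of $l\geq j$. Put $\Theta=(\Theta_j)_{j}$ and $\Xi=(\Xi_j)_{j}$.
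\end{definition}

\begin{lemma}\label{comparelemma}
The homomorphism $\Theta$ of Definition \ref{thetadef} is the one constructed in \cite{Br22}.
\end{lemma}

\begin{proof}
In \cite[Section 6.3]{Br22}, the coordinate of a class at $(j,gH_j)$ is found by lifting it to the generalized universal covering space of \cite{FZ} and retracting onto the copy $g\tX_j$ of $\tX_j$. The retraction sends the complement of this copy into its discrete set of points over the wedgepoint.

Choose a CW-approximation $W\to X_{>j}$ and put $X'=X_{\leq j}\vee W$. The weak equivalence $X'\to X$ lifts to an equivariant map from the ordinary universal cover $\tX'$ to the generalized one, which identifies the copies of $\tX_j$ in the two spaces. So the coordinate is induced by a retraction $\tX'\to g\tX_j$ that sends the complement into the same discrete set. There is only one such retraction, since $\tX'$ is obtained from $g\tX_j$ by attaching connected complexes at single points. Choose the representative $g=t_1\cdots t_{j-1}s$ with $t_k\in T_k$ and $s\in S_j$. The corresponding coordinate of $\Theta_j$ is induced by retracting successively onto the subcomplexes of $\tX'$ that represent $t_1\tX_{\geq 2},\ t_1t_2\tX_{\geq 3},\dots,\ g\tX_j$. The composite is a retraction of the kind just described, so the two coordinates agree.
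\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By \eqref{onestep}, $\Gamma_k^{\circ}\cong D_k\times P$ as simplicial sets over $P$. The homomorphisms $x\mapsto y_s$ and $x\mapsto x_t$ are the projections onto the free factors, so they represent $ps^{-1}$ and $p't^{-1}$. Together with Lemma \ref{porterlemma}, this gives
\[C_{n,k}=\pi_{n-1}(D_k)\cong\pi_n(F_k).\]

Represent a class of $\pi_n(X)=\pi_{n-1}(\Gamma_1^{\circ})$ by an $(n-1)$-simplex $x$ all of whose faces are trivial. Then $x_v$, $d_v$, and $y_{v,s}$ also have trivial faces. Multiplication in a simplicial group induces addition on $\pi_{n-1}$, so \eqref{recursion} yields
\[[x_v]=[d_v]+\sum_ss\cdot[y_{v,s}]+\sum_tt\cdot[x_{vt}].\]
This is the decomposition \eqref{threeterm} of $[x_v]$. Consequently
\[\Theta_j([x])=\sum_{v\in V_j,\ s\in S_j}vs\otimes[y_{v,s}],\qquad\Xi_j([x])=\sum_{v\in V_j}v\otimes[d_v].\]
In other words, $(\Theta,\Xi)$ is the map induced by $N$ on $\pi_{n-1}$. Since $N$ is an isomorphism and $\cprod$ commutes with homotopy groups, $(\Theta,\Xi)$ is an isomorphism onto the stated module. It is $G$-linear by Definition \ref{thetadef}, and the restriction of its inverse to the first summand is an equivariant section of $\Theta$. The second summand vanishes exactly when all $C_{n,j}$ do. Finally, $|\Gamma_1^{\circ}|\simeq\Omega\tX$, $|\Lambda_j^{\circ}|\simeq\Omega\tX_j$, and $|D_j|\simeq\Omega F_j$, so $N$ gives \eqref{loopeq}.
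\end{proof}

\begin{remark}[The recursion terminates]\label{recursionremark}
The Postnikov $(n-2)$-type of $\Omega Y_i$ is formed by attaching cells of dimension at least $n$. Each summand of $F_j$ is the suspension of a smash product of at least two connected spaces. So replacing every $\Omega Y_i$ by its $(n-2)$-type only attaches cells of dimension at least $n+2$ to $F_j$, and does not change the $(n-1)$-type of $\Omega F_j$. Applied to all tails of $X$, formula \eqref{loopeq} therefore constructs the $(n-1)$-types of the spaces $\Omega\tX_{\geq k}$ from their $(n-2)$-types and the given spaces $\Omega\tX_j$. The $0$-types are trivial, and $\pi_n(X)$ is reached after $n-1$ steps.
\end{remark}

\subsection{The injectivity of $\Theta$}

\begin{proof}[Proof of Theorem \ref{rangethm}]
If all $\tX_j$ and all $\tX_{\geq k}$ are $(q-1)$-connected, with $q\geq 2$, then \eqref{fibreeq} shows that every $F_j$ is $(2q-2)$-connected. In particular $C_{q,j}=0$. If also $q<m$, then Theorem \ref{mainthm}, applied to each tail, gives $\pi_q(X_{\geq k})=0$. By induction from $q=2$, all $\tX_{\geq k}$ are $(m-1)$-connected and all $F_j$ are $(2m-2)$-connected. This proves (1).

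By the Hurewicz theorem, $C_{2m-1,j}\cong H_{2m-1}(F_j)$ and $H_{m-1}(\Omega Y_i)\cong\pi_m(Y_i)$. Only the summands of $F_j$ with $|J|=2$ have homology in degree $2m-1$, so (2) follows from the K\"unneth theorem.

For (3), note that $S_j$ and $T_j$ are infinite, because $H_j$ and $G_{j+1}$ are non-trivial. Also, an abelian group $M$ with $M\otimes M=0$ is a divisible torsion group, as one sees by tensoring with $\mathbb{Q}$ and with each $\bbz/p$.

Suppose that $\Theta$ is injective for $n=2m-1$. By (2), $M\otimes M=0$ for each $M=\pi_m(X_j)$ and for $M=\pi_m(X_{>1})$. The last group contains $\prod_{j>1}\pi_m(X_j)$, in the form of the families supported on trivial cosets. Hence $\prod_j\pi_m(X_j)$ is a divisible torsion group.

Conversely, suppose that this product is a divisible torsion group. A non-zero divisible group is not of bounded exponent, so almost all of the factors vanish. Since $m\leq 2m-2$, part (1) and Theorem \ref{mainthm} show that every $\pi_m(Y_i)$ is a direct sum of divisible torsion groups. All tensor products in (2) then vanish. Thus $\Theta$ is injective for $n=2m-1$, and each $F_j$ is $(2m-1)$-connected. Choose $j$ with $M=\pi_m(X_j)\neq 0$. The group $C_{2m,j}\cong H_{2m}(F_j)$ has $H_{2m-1}(\Omega\tX_j\wedge\Omega\tX_j)$ as a summand, and this surjects onto $\operatorname{Tor}(M,M)\neq 0$. So $\Theta$ is not injective for $n=2m$.
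\end{proof}

Brazas showed that $\Phi=((R_l)_{\#}):\pi_n(X)\to\varprojlim_l\pi_n(X_{\leq l})$ is injective when the $\tX_j$ are $(n-1)$-connected \cite[Corollary 6.7]{Br22}. We obtain the optimal connectivity bound for this statement as well.

\begin{corollary}\label{shapecor}
Let $m\geq 2$. If each $\tX_j$ is $(m-1)$-connected, then $\Phi$ is injective for $2\leq n\leq 2m-2$. It can fail to be injective for $n=2m-1$, even if each $X_j$ is a finite complex.
\end{corollary}

\begin{proof}
Let $n\leq 2m-2$ and $0\neq a\in\pi_n(X)$. Choose $j$ with $\Theta_j(a)\neq 0$, and let $l\geq j$. In this range there are no cross terms, either for $X$ or for $X_{\leq l}$. The retraction $R_l$ kills the last summand of \eqref{finitestage} and maps the others to the corresponding summands of
\[\pi_n(X_{\leq l})=\bigoplus_{k\leq l}\Ind_{H_k}^{\pi_1(X_{\leq l})}\pi_n(X_k)\]
by $g\otimes b\mapsto(R_l)_{\#}(g)\otimes b$. If $g\notin H_j$, then $g\neq(r_j)_{\#}(g)$, and Theorem \ref{mmthm} gives $(R_l)_{\#}(g)\notin H_j$ for large $l$. So the finitely many cosets in the support of $\Theta_j(a)$ remain distinct for large $l$, and $(R_l)_{\#}(a)\neq 0$.

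For the second assertion, let $p_j$ be the $j$-th prime and put $X_j=S^1\vee(S^m\cup_{p_j}e^{m+1})$. Let $\ell_j:S^m\to X_j$ be the inclusion. Let $a,b\in\pi_m(X_{>1})$ be the classes of the infinite concatenations of the $\ell_j$ over even $j$ and over odd $j\geq 3$, respectively. Applying the retractions $r_j$ shows that $a$ and $b$ have infinite order, so $a\otimes b\neq 0$. Let $t$ generate $H_1$. The classes $a$ and $t\cdot b$ lie in two different summands $Y_i$ and $Y_{i'}$ of \eqref{wedgeeq}. As these summands are $(m-1)$-connected, the Whitehead product embeds $\pi_m(Y_i)\otimes\pi_m(Y_{i'})$ in $\pi_{2m-1}(Y_i\vee Y_{i'})$ \cite[Chapter XI]{Wh}, and $Y_i\vee Y_{i'}$ is a retract of $\tX$ in $\mch$. Thus $[a,t\cdot b]\neq 0$. On the other hand, the images of $a$ and $t\cdot b$ in $\pi_m(X_{\leq l})$ have finite coprime orders. By bilinearity, $\Phi([a,t\cdot b])=0$.
\end{proof}

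\subsection{The case of spherical universal covers}

Assume the hypotheses of Theorem \ref{spherethm} and write $\bbs_w=S^{w(m-1)+1}$. We use two classical theorems \cite[Chapters VII and XI]{Wh}. By the James splitting, $\Sigma\Omega\bbs_w\simeq\bigvee_{e\geq 1}\bbs_{ew}$. By the Hilton--Milnor theorem, the loop space of a wedge of spheres $\bbs_{w_i}$ is equivalent to a weak product of spaces $\Omega\bbs_w$, one for each basic product in the indices $i$, where $w$ is the sum of the $w_i$ occurring in that basic product, counted with multiplicity.

\begin{definition}
A path-connected space $Z$ has \textit{property $P(q,w_0)$} if every map to $Z$ from a finite connected CW-complex of dimension at most $q$ factors up to homotopy through a finite product of spaces $\Omega\bbs_w$ with $w\geq w_0$.
\end{definition}

This property depends only on the weak homotopy type of $Z$, so it makes sense for Kan complexes. By the Hilton--Milnor theorem and compactness, the loop space of any wedge of spheres $\bbs_w$ with $w\geq w_0$ has $P(q,w_0)$ for all $q$. In particular, each $\Omega\tX_j$ has $P(q,1)$.

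\begin{lemma}\label{productlemma}
Property $P(q,w_0)$ is preserved by arbitrary products and by directed unions of Kan complexes. Hence it is preserved by $\cprod$.
\end{lemma}

\begin{proof}
The claim for directed unions follows from compactness. Let $K$ be a finite connected complex of dimension at most $q$, mapping to a product of spaces with $P(q,w_0)$. Factoring each coordinate, we factor the map through a possibly infinite product of spaces $\Omega\bbs_w$ with $w\geq w_0$. The coordinates with $w(m-1)>q$ are null-homotopic and may be omitted, so only finitely many values of $w$ occur.

Fix one such $w$. The homotopy groups of spheres are finitely generated, so induction over the cells of $K$ shows that the group $[K,\Omega\bbs_w]$ is polycyclic. Choose generators $f_1,\dots,f_e$. Every map $K\to\Omega\bbs_w$ is homotopic to a word in the $f_i$, and therefore factors through the single map $(f_1,\dots,f_e):K\to(\Omega\bbs_w)^e$. So a map from $K$ to any power of $\Omega\bbs_w$ factors through this finite power.
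\end{proof}

\begin{lemma}\label{factorlemma}
For all $q\geq 0$ and $k\in\bbn$, the space $\Omega\tX_{\geq k}$ has $P(q,1)$ and $\Omega F_k$ has $P(q,2)$.
\end{lemma}

\begin{proof}
We use induction on $q$, for all $k$ at once. The case $q=0$ is trivial. Assume the lemma for $q$, and consider a map $K\to\Omega F_k$ with $K$ finite, connected, and of dimension at most $q+1$. Form $F_k$ from CW-models $Z_i$ of $\Omega Y_i$ having a single $0$-cell. By cellular approximation and compactness, the adjoint $\Sigma K\to F_k$ factors through a finite wedge of spaces $\Sigma\bigwedge_{i\in J}Z_i'$, where $|J|\geq 2$ and each $Z_i'\subseteq Z_i$ is a finite subcomplex of dimension at most $q$.

By hypothesis, each inclusion $Z_i'\to Z_i$ factors up to homotopy through a finite product $Q_i$ of spaces $\Omega\bbs_w$. By the James splitting and the splitting of suspended products, $\Sigma\bigwedge_{i\in J}Q_i$ is equivalent to a wedge of spheres $\bbs_w$ with $w\geq|J|\geq 2$. So $K\to\Omega F_k$ factors through the loop space of a wedge of such spheres, and $\Omega F_k$ has $P(q+1,2)$. Now \eqref{loopeq} and Lemma \ref{productlemma} show that each $\Omega\tX_{\geq k}$ has $P(q+1,1)$.
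\end{proof}

\begin{proof}[Proof of Theorem \ref{spherethm}]
Every homomorphism from a cyclic group to $\pi_n(X)=\pi_{n-1}(\Omega\tX)$ is induced by a map from $S^{n-1}$ or from a complex $S^{n-1}\cup e^n$. By Lemma \ref{factorlemma}, it factors through a finite direct sum of groups $\pi_n(\bbs_w)$. Only finitely many of these groups are non-zero, so $\tors\pi_n(X)$ has bounded exponent. A torsion subgroup of bounded exponent is a direct summand, and is a direct sum of cyclic groups of prime power order \cite[Theorems 17.2 and 27.5]{Fuchs}. Write $\pi_n(X)=L\oplus\tors\pi_n(X)$. Applying the factorization to the inclusion of one of these cyclic summands shows that it is a retract of a finite sum of groups $\pi_n(\bbs_w)$. It is therefore isomorphic to a summand of one of them.

Next, choose $j$ such that $X_j$ is not aspherical. The group $G_{j+1}$ surjects onto $\prod_{k>j}H_k$, so $|G_j/H_j|\geq\mathfrak{c}$. By \eqref{wedgeeq}, $\bigvee_{\mathfrak{c}}S^m$ is a retract in $\mch$ of $\tX_{\geq j}$, and hence of $\tX$. By the Hilton--Milnor theorem, $\pi_n(X)$ has a summand
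\[\bigoplus_{w\geq 1}\bigoplus_{\mathfrak{c}}\pi_n(\bbs_w).\]
On the other hand, $X$ is a Hausdorff space of cardinality $\mathfrak{c}$ and $S^n$ is separable, so $|\pi_n(X)|\leq\mathfrak{c}$. Thus each cyclic summand of prime power order of any $\pi_n(\bbs_w)$ occurs exactly $\mathfrak{c}$ times in $\tors\pi_n(X)$, and no other occurs. This identifies the torsion subgroup.

If $n=w(m-1)+1$ for some $w$, the same summand shows that $L$ has rank $\mathfrak{c}$. Otherwise every $\pi_n(\bbs_w)$ is finite, since by Serre's theorem it can only be infinite for $n=w(m-1)+1$ or $n=2w(m-1)+1$. In that case the first paragraph shows that $\pi_n(X)$ is a torsion group, so $L=0$.

Finally, if $\pi_n(\bbs_w)=0$ for all $w\geq 2$, then Lemma \ref{factorlemma} gives $C_{n,k}\cong\pi_{n-1}(\Omega F_k)=0$ for all $k$, and $\Theta$ is injective. For the converse, take $j$ as above. The sphere $S^m$ is a homotopy retract of $\Sigma\Omega S^m$, and hence of $\Sigma\Omega\tX_j$. So for each $w\geq 2$, the sphere $\bbs_w$ is a homotopy retract of the summand $\Sigma(\Omega\tX_j)^{\wedge w}$ of $F_j$. If $\Theta$ is injective, then $\pi_n(F_j)=0$, and therefore $\pi_n(\bbs_w)=0$ for all $w\geq 2$.
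\end{proof}

\end{document}
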